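\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PG}{\operatorname{PG}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Non-amorphic schemes in every odd degree]
{Primitive non-amorphic association schemes over field extensions of every odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We lift every translation association scheme on $\F_q$ to a primitive scheme on $\F_{q^m}$, for every odd $m\geq 3$. Strong regularity of the relations, pseudocyclicity and non-amorphicity are preserved. This gives primitive pseudocyclic counterexamples to A.~V.~Ivanov's conjecture with $(\ell^t-1)/(\ell-1)$ classes for all prime powers $\ell$ and all $t\geq 3$, and extends all eleven sporadic cyclotomic counterexamples to infinite families. For the symmetric designs attached to these schemes, no other prime power can occur as the number of points.
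\end{abstract}

\maketitle

\section{Introduction}

This paper strengthens the results of Feng, Wu and Xiang \cite{FWX}. Our reference for association schemes and strongly regular graphs is \cite{BCN}. Schemes are always symmetric, and a strongly regular graph is allowed to be disconnected. Let $\cX=(X,\{R_i\}_{0\leq i\leq d})$ be a scheme with $d\geq 2$ classes on $v$ points, with adjacency matrices $A_i$ and primitive idempotents $E_0=\frac1vJ,E_1,\ldots,E_d$. Its {\it first eigenmatrix} $P$ is defined by $A_i=\sum_hP_{hi}E_h$, and $P_0=(P_{hi})_{1\leq h,i\leq d}$ is the {\it principal part} of $P$. We write $k_i=P_{0i}$ for the valencies and $\mu_h={\rm rank}(E_h)$ for the multiplicities. A nontrivial relation is strongly regular precisely when its column in $P_0$ takes two values. These values are integers unless the valency is $(v-1)/2$. The scheme is {\it primitive} if $R_1,\ldots,R_d$ are connected graphs, and {\it pseudocyclic} if $\mu_1=\cdots=\mu_d$. In a pseudocyclic scheme, with $k=(v-1)/d$, we have
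\begin{equation}\label{pseudo}
k_j=\mu_j=k\quad\text{and}\quad\sum_{i=1}^dp_{ii}^j=k-1\qquad(1\leq j\leq d),
\end{equation}
where the $p_{ii}^j$ are intersection numbers; see \cite[Proposition 2.2.7]{BCN}.

A {\it translation scheme} on an abelian group $G$ is a scheme with relations $R_i=\{(x,y)\mid x-y\in D_i\}$, where $D_0=\{0\},D_1,\ldots,D_d$ is a partition of $G$. We call $D_1,\ldots,D_d$ its {\it connection sets}. For instance, let $q=p^f$ with $p$ prime, let $\gamma$ generate $\F_q^*$, and let $N>1$ be a divisor of $q-1$ with $-1\in\langle\gamma^N\rangle$. The cosets $C_i=\gamma^i\langle\gamma^N\rangle$, $0\leq i\leq N-1$, are the connection sets of the {\it cyclotomic scheme of class $N$ over $\F_q$}, which is pseudocyclic.

A scheme obtained from $\cX$ by merging nontrivial relations is a {\it fusion scheme} of $\cX$. If every merging produces a scheme, then $\cX$ is {\it amorphic}. In that case the union of any nonempty proper set of nontrivial relations is strongly regular. Fusion schemes are recognized as follows \cite{Ba,Mu}.

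\medskip
\noindent{\bf The Bannai--Muzychuk Criterion.} Merging along a partition $\Lambda_1,\ldots,\Lambda_{d'}$ of $\{1,\ldots,d\}$ gives a scheme if and only if, for some partition $\Delta_1,\ldots,\Delta_{d'}$ of $\{1,\ldots,d\}$, all the $(\Delta_i,\Lambda_j)$-blocks of $P_0$ have constant row sums.
\medskip

A.~V.~Ivanov's conjecture \cite{IP} asserted that a scheme is amorphic as soon as all its nontrivial relations are strongly regular. By a {\it counterexample} we always mean a counterexample to this assertion. Van Dam found imprimitive counterexamples \cite{vD1} and a primitive one on $2^{12}$ points \cite{vD2}. Ikuta and Munemasa \cite{IM} gave further primitive examples and related the pseudocyclic ones to symmetric designs. The cyclotomic schemes known to be counterexamples are the imprimitive {\it subfield examples}, where $q=\ell^t$, $t\geq3$ and $C_0=\F_\ell^*$, and the eleven {\it sporadic examples} listed by Schmidt and White \cite{SW}.

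Using the graphs of \cite{FX}, Feng, Wu and Xiang \cite{FWX} built twelve infinite families of pseudocyclic counterexamples. Each family starts from a cyclotomic counterexample over a field $\F_q$, of class
$$N\in\{7,15,19,35,67,107,163,323,499\},$$
and consists of $N$-class schemes on the fields $\F_{q^m}$, where $m$ is a power of a prime dividing $N$. The underlying graphs were generalized in \cite{FMX,GXY} and then by Momihara \cite{Mo1}, who extended ten of the sporadic examples and some of the subfield examples to infinite families. In all these constructions the prime factors of $m$ divide $N$, and there are arithmetic conditions on the multiplicative order of $p$. These conditions fail for the sporadic example with $N=11$. We know of no earlier proof that a primitive counterexample can have arbitrarily many classes.

Our aim is to remove these restrictions. Theorem~\ref{main} lifts {\it every} translation scheme on $\F_q$ to a primitive scheme on $\F_{q^m}$, for {\it every} odd $m\geq3$, and it takes counterexamples to counterexamples. For the subfield and sporadic examples the range of $m$ is best possible: no other prime power order is compatible with the associated design (Theorem~\ref{orders}). As consequences we determine all prime power orders of pseudocyclic counterexamples with at most $26$ classes (Corollary~\ref{small}), and all eigenmatrices of $4$-class counterexamples that are translation schemes of prime power order (Corollary~\ref{four}). We do not settle orders that are not prime powers, nor whether every $d\geq4$ is the number of classes of a counterexample.

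The combinatorial pattern that we use is due to Goldberg \cite{Go} for $m=3$ and to Turyn \cite{Tu} in general. They used it to pass from a conference matrix of order $w+1$ to one of order $w^m+1$. Glazyrin \cite{Gl} has adapted it to complex signature matrices; see also \cite{FI,Mo2} for related work on abelian groups. We combine this pattern with the cancellation of conjugate Gauss sums, a device also found in the construction of partial difference sets of Denniston type \cite{LDHJP}. The new point is that a single map $\F_q^m\setminus\{0\}\to\F_q^*$ multiplies all nontrivial Gauss sums of $\F_q$ by the same positive number. This is proved in the next section.

\section{Gauss sums}

Let $q=p^f$, and let $\psi(x)=e^{2\pi i\Tr(x)/p}$, where $\Tr$ is the trace from $\F_q$ to $\F_p$. For $D\subseteq\F_q$ and $b\in\F_q$ we put $\psi(bD)=\sum_{x\in D}\psi(bx)$. The {\it Gauss sum} of a character $\chi$ of $\F_q^*$ is $g(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x)$. No explicit evaluation will be needed. We only use that, for nontrivial $\chi$,
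\begin{equation}\label{gauss}
g(\chi)g(\bar\chi)=\chi(-1)q,\qquad
\sum_{x\in\F_q^*}\chi(x)\psi(bx)=
\begin{cases}\bar\chi(b)g(\chi),&b\neq0,\\ 0,&b=0.\end{cases}
\end{equation}

Fix an odd integer $m=2n+1\geq3$ and let $V=\F_q^m$, with the usual dot product. View the coordinate positions as the vertices of the directed cycle $1\to2\to\cdots\to m\to1$. A {\it matching} is a set $M$ of pairwise vertex-disjoint arcs, possibly empty. A vertex lying on no arc of $M$ is {\it exposed}. The number $m-2|M|$ of exposed vertices is odd. Define
\begin{align*}
X_M&=\{x\in V\mid x_i=0\text{ at all heads of arcs of }M,\ x_i\neq0\text{ at all exposed }i\},\\
Y_M&=\{a\in V\mid a_i=0\text{ at all tails of arcs of }M,\ a_i\neq0\text{ at all exposed }i\}.
\end{align*}
The following lemma is Turyn's pattern in the form that we need.

\begin{lem}\label{cells}
As $M$ runs through all matchings, the sets $X_M$ partition $V\setminus\{0\}$, and so do the sets $Y_M$.
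\end{lem}

\begin{proof}
Every matching has an exposed vertex, so $0\notin X_M$. Let $x\neq0$, and delete from the cycle each arc whose head $i$ has $x_i\neq0$. What remains is a disjoint union of directed paths, possibly with one vertex. On each path, $x$ is nonzero at the first vertex only. Thus $x\in X_M$ if and only if $M$ uses only arcs of these paths and covers every vertex that is not the first of its path. A path has exactly one such matching. If it has an even number of vertices, this is its perfect matching. Otherwise it is the perfect matching of the vertices after the first. Hence $x$ lies in exactly one $X_M$. Reversing the cycle gives the statement for the $Y_M$.
\end{proof}

Choose any constant $c_M\in\F_q^*$ for each matching $M$. If $i_0<i_1<\cdots<i_{2e}$ are the exposed vertices of $M$, put
\begin{equation}\label{defF}
\begin{aligned}
F(x)&=c_M\,x_{i_0}x_{i_1}^{-1}x_{i_2}\cdots x_{i_{2e-1}}^{-1}x_{i_{2e}}&&(x\in X_M),\\
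F^*(a)&=(-1)^ec_M^{-1}\,a_{i_0}a_{i_1}^{-1}a_{i_2}\cdots a_{i_{2e-1}}^{-1}a_{i_{2e}}&&(a\in Y_M).
\end{aligned}
\end{equation}
By Lemma~\ref{cells}, this defines two maps $F,F^*:V\setminus\{0\}\to\F_q^*$. For example, when $m=3$ and all $c_M=1$,
\begin{equation}\label{cube}
F(x_1,x_2,x_3)=\begin{cases}
x_1x_3/x_2,&x_1x_2x_3\neq0,\\
x_1,&x_3=0,\ x_1\neq0,\\
x_2,&x_1=0,\ x_2\neq0,\\
x_3,&x_2=0,\ x_3\neq0.
\end{cases}
\end{equation}
Both maps are homogeneous of degree one:
\begin{equation}\label{homog}
F(cx)=cF(x),\qquad F^*(ca)=cF^*(a)\qquad(c\in\F_q^*).
\end{equation}
So each of them takes every value in $\F_q^*$ exactly $(q^m-1)/(q-1)$ times.

\begin{thm}\label{sums}
Let $a\in V\setminus\{0\}$ and $b=F^*(a)$. For every nontrivial character $\chi$ of $\F_q^*$,
\begin{equation}\label{liftG}
\sum_{x\in V\setminus\{0\}}\chi(F(x))\psi(a\cdot x)=q^n\bar\chi(b)g(\chi).
\end{equation}
For every subset $D$ of $\F_q^*$,
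\begin{equation}\label{liftD}
\sum_{x\in F^{-1}(D)}\psi(a\cdot x)=q^n\psi(bD)+|D|\,\frac{q^n-1}{q-1}.
\end{equation}
\end{thm}

\begin{proof}
Let $M$ be a matching with exposed vertices $i_0<\cdots<i_{2e}$, so that $|M|+e=n$. The part of the sum in (\ref{liftG}) that comes from $X_M$ factors as
$$\chi(c_M)\prod_{i\text{ a tail in }M}\Big(\sum_{y\in\F_q}\psi(a_iy)\Big)\prod_{j=0}^{2e}\Big(\sum_{y\in\F_q^*}\chi(y)^{(-1)^j}\psi(a_{i_j}y)\Big).$$
A factor of the first product is $q$ if $a_i=0$, and is $0$ otherwise. By (\ref{gauss}), a factor of the second product is $0$ if $a_{i_j}=0$. So the expression vanishes unless $a\in Y_M$. When $a\in Y_M$, it equals
$$\chi(c_M)\,q^{|M|}g(\chi)^{e+1}g(\bar\chi)^e\,\bar\chi(a_{i_0}a_{i_1}^{-1}\cdots a_{i_{2e}})
=q^{|M|+e}g(\chi)\bar\chi(F^*(a)),$$
again by (\ref{gauss}). Summing over $M$ and using both parts of Lemma~\ref{cells}, we get (\ref{liftG}).

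Next, write the characteristic function of $D$ on $\F_q^*$ as $\alpha+\sum_\chi\alpha_\chi\chi$, where $\alpha=|D|/(q-1)$ and $\chi$ runs through the nontrivial characters. Let $S=\sum_\chi\alpha_\chi\bar\chi(b)g(\chi)$. By (\ref{gauss}) we have $\psi(bD)=-\alpha+S$, and by (\ref{liftG}) the left side of (\ref{liftD}) is $-\alpha+q^nS$. Eliminating $S$ gives (\ref{liftD}).
\end{proof}

\section{Non-amorphic schemes in every odd degree}

We keep the notation $m=2n+1$, $V$, $F$, $F^*$ of Section 2. We shall use the following form of the Bannai--Muzychuk criterion (cf.\ \cite[Section 2.10]{BCN}).

\begin{lem}\label{crit}
Let $D_0=\{0\},D_1,\ldots,D_d$ be a partition of a finite abelian group $G$ with $-D_i=D_i$. It defines a translation scheme if and only if the nontrivial characters $\varphi$ of $G$ can be divided into $d$ nonempty sets $\Delta_1,\ldots,\Delta_d$ such that each $\varphi(D_i)$ is constant on each $\Delta_h$. This constant is then $P_{hi}$, and $\mu_h=|\Delta_h|$.
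\end{lem}

\begin{proof}
The characters form an orthogonal basis of common eigenvectors of the $A_i$, with eigenvalues $\varphi(D_i)$. Given a scheme, sort the characters by eigenspace. Conversely, given the $\Delta_h$, let $E_h$ be the orthogonal projection onto the span of $\Delta_h$, and let $E_0=J/|G|$. The $d+1$ independent matrices $A_i$ lie in the $(d+1)$-dimensional algebra spanned by the $E_h$. Hence they span it, and they form a scheme with primitive idempotents $E_h$.
\end{proof}

\subsection{Lifting a translation scheme}

Let $\cX$ be any translation scheme on $(\F_q,+)$, with connection sets $D_1,\ldots,D_d$ and first eigenmatrix $P$. Let $R_0'$ be the identity relation on $V$, and let
\begin{equation}\label{defR}
R_i'=\{(x,y)\in V\times V\mid x-y\in F^{-1}(D_i)\}\qquad(1\leq i\leq d).
\end{equation}
We call $\cX'=(V,\{R_i'\}_{0\leq i\leq d})$ a {\it lift of degree $m$} of $\cX$.

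\begin{thm}\label{main}
For every odd $m=2n+1\geq3$, the lift $\cX'$ is a primitive association scheme. For $1\leq h,i\leq d$, its valencies, multiplicities and eigenvalues are
\begin{equation}\label{liftP}
k_i'=k_i\frac{q^m-1}{q-1},\qquad \mu_h'=\mu_h\frac{q^m-1}{q-1},\qquad
P'_{hi}=q^nP_{hi}+k_i\frac{q^n-1}{q-1}.
\end{equation}
Moreover:
\begin{enumerate}
\item $R_i'$ is strongly regular if and only if $R_i$ is;
\item $\cX'$ is pseudocyclic if and only if $\cX$ is;
\item $\cX'$ is amorphic if and only if $\cX$ is.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{homog}), the sets $F^{-1}(D_i)$ are closed under negation and have the sizes $k_i'$. They partition $V\setminus\{0\}$. By Lemma~\ref{crit}, there is a partition $D_1^*,\ldots,D_d^*$ of $\F_q^*$ with $|D_h^*|=\mu_h$ and $\psi(bD_i)=P_{hi}$ for $b\in D_h^*$.

The nontrivial characters of $V$ are the maps $x\mapsto\psi(a\cdot x)$ with $a\neq0$. Let $\Delta_h$ consist of those with $F^*(a)\in D_h^*$, so that $|\Delta_h|=\mu_h'$. By (\ref{liftD}), each character in $\Delta_h$ has sum $P'_{hi}$ on $F^{-1}(D_i)$. Lemma~\ref{crit} now shows that $\cX'$ is a scheme with the parameters (\ref{liftP}).

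Since $P_{hi}\leq k_i$ and $n+1<m$, we have
$$P'_{hi}\leq k_i\frac{q^{n+1}-1}{q-1}<k_i'\qquad(1\leq h\leq d).$$
Thus the valency of $R_i'$ is a simple eigenvalue, and $R_i'$ is connected. So $\cX'$ is primitive.

Parts (1) and (2) are immediate from (\ref{liftP}). For (3), note that $P'_{hi}-q^nP_{hi}$ does not depend on $h$. Hence a block of $P_0'$ has constant row sums if and only if the same block of $P_0$ does. By the Bannai--Muzychuk criterion, the same partitions give fusion schemes of $\cX$ and of $\cX'$.
\end{proof}

Every elementary abelian group is the additive group of a field. So any translation counterexample on such a group, primitive or not, produces infinitely many primitive counterexamples with the same number of classes.

\subsection{Pseudocyclic fusion schemes}

In this subsection $\cX$ is the cyclotomic scheme of class $N$ over $\F_q$, and we identify $V$ with $\F_{q^m}$ as an $\F_q$-space.

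\begin{thm}\label{cyc}
For every odd $m=2n+1\geq3$, each lift $\cX'$ of degree $m$ is a primitive pseudocyclic $N$-class fusion scheme of the cyclotomic scheme of class $N\frac{q^m-1}{q-1}$ over $\F_{q^m}$. Its nontrivial relations are isomorphic graphs, and
\begin{equation}\label{cycP}
P_0'=q^nP_0+\frac{q^n-1}{N}J.
\end{equation}
If $\cX$ is a counterexample, then so is $\cX'$. For fixed $q$ and $N$, there are at least $N^{2^n-O(m^3)}$ pairwise non-isomorphic lifts of degree $m$.
\end{thm}

\begin{proof}
By (\ref{homog}), $F^{-1}(C_i)=\gamma^iF^{-1}(C_0)$, and this set is a union of cosets of the subgroup $C_0$ of $\F_{q^m}^*$. Together with Theorem~\ref{main}, this proves everything except the last statement.

There are at least $2^n$ matchings, namely the subsets of a matching of size $n$. Letting each $c_M$ run through $1,\gamma,\ldots,\gamma^{N-1}$, we get at least $N^{2^n}$ different ordered partitions $(F^{-1}(C_i))_i$. We bound how many of them give a scheme isomorphic to a fixed lift $\cX'$.

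Let $v=q^m$ and $\beta=\lceil2\log_2v\rceil$. By (\ref{pseudo}), for $x\neq y$ fewer than $v/2$ points are in the same relation to $x$ as to $y$. So $\beta$ independent random points fail to distinguish $x$ from $y$ with probability less than $v^{-2}$, and some $\beta$ points distinguish all pairs. It follows that the group $\Gamma$ of permutations preserving each relation of $\cX'$ has order at most $v^\beta$.

An isomorphism $\sigma$ from a lift onto $\cX'$ conjugates the translations of $V$ into $\Gamma$. It is determined by $\sigma(0)$ and the conjugates of $fm$ generating translations. In turn, $\sigma$ determines the lift up to the order of its relations. So each isomorphism class accounts for at most $N!\,v^{1+\beta fm}=N^{O(m^3)}$ of our ordered partitions.
\end{proof}

We now apply Theorem~\ref{cyc} to the known cyclotomic counterexamples.

\begin{example}\label{subfield}
Let $\ell$ be any prime power, $t\geq3$, $q=\ell^t$ and $N=(\ell^t-1)/(\ell-1)$, so that $C_0=\F_\ell^*$. The sum $\psi(b\gamma^iC_0)$ is $\ell-1$ if the trace of $b\gamma^i$ to $\F_\ell$ is zero, and is $-1$ otherwise. Hence $P_0=\ell B-J$, where $B$ is the hyperplane-point incidence matrix of $\PG(t-1,\ell)$. A hyperplane may contain none, one or both of two given points. So the union of two relations is not strongly regular, and $\cX$ is a counterexample, as in \cite{vD1}.

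For every odd $m=2n+1\geq3$ we obtain a primitive pseudocyclic counterexample with $N$ classes on $q^m$ points. Its relations have valency $k$ and further eigenvalues $r,s$, where
\begin{equation}\label{krs}
k=(\ell-1)\frac{q^m-1}{q-1},\qquad r=(\ell-1)\frac{q^{n+1}-1}{q-1},\qquad s=r-\ell q^n.
\end{equation}
\end{example}

In particular, the number of classes of a primitive pseudocyclic counterexample is unbounded in every characteristic. For $\ell=2$ and $(q,m)=(16,3)$, $(16,5)$, $(8,7)$, formula (\ref{krs}) gives $(273,17,-15)$, $(69905,273,-239)$ and $(299593,585,-439)$, the eigenvalues of the three examples in \cite{IM}. The smallest case is $(q,m)=(8,3)$. There the fibres of (\ref{cube}) split the complete graph on $512$ vertices into seven strongly regular graphs with the parameters $(512,73,12,10)$ of the Fiedler--Klin graph \cite{FK}.

\begin{example}\label{sporadic}
The sporadic cyclotomic counterexamples (\cite[Table 1]{SW}, see also \cite{IM}) have $(N,q)$ equal to
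\begin{gather*}
(11,3^5),\ (19,5^9),\ (35,3^{12}),\ (37,7^9),\ (43,11^7),\ (67,17^{33}),\\
(107,3^{53}),\ (133,5^{18}),\ (163,41^{81}),\ (323,3^{144}),\ (499,5^{249}).
\end{gather*}
For each pair and every odd $m\geq3$, we obtain a primitive pseudocyclic counterexample with $N$ classes on $q^m$ points.
\end{example}

The first pair is the one not covered by \cite{Mo1}. Here the entries of $P_0$ are $4$ and $-5$, so the entries of $P_0'$ are $(45\cdot3^{5n}-1)/11$ and $-(54\cdot3^{5n}+1)/11$.

\subsection{The possible orders}

We show that Examples~\ref{subfield} and~\ref{sporadic}, with their initial schemes, miss no prime power order. The design in the next lemma was found by Ikuta and Munemasa \cite[Theorem 3.1]{IM}. They assumed that all relations have the same eigenvalues, and remarked that this assumption seemed redundant. We begin by confirming their remark.

\begin{lem}\label{design}
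Consider a pseudocyclic scheme with $N\geq3$ classes on $v$ points whose nontrivial relations are strongly regular. Then all columns of $P_0$ take the same two integer values $r,s$. With $u=r-s$, we have $P_0=sJ+uB$, where $B$ is the incidence matrix of a symmetric $(N,\kappa,\lambda)$ design, and
\begin{equation}\label{feasible}
u\kappa\equiv-1\pmod N,\qquad v=u^2(\kappa-\lambda).
\end{equation}
If the scheme is not amorphic, then $2\leq\kappa\leq N-2$ and $\kappa-\lambda>1$.
\end{lem}

\begin{proof}
By (\ref{pseudo}), the orthogonality relations read
$$P_0J=JP_0=-J,\qquad P_0P_0^T=P_0^TP_0=vI-kJ.$$
As $v-kN=1$, the matrix $P_0$ is invertible. Let $\sigma_i$ and $\pi_i$ be the sum and the product of the two values in column $i$, so that $P_{hi}^2=\sigma_iP_{hi}-\pi_i$. Summing over $i$ shows that $\sum_iP_{hi}\sigma_i$ does not depend on $h$. Since $P_0^{-1}$ maps constant vectors to constant vectors, the $\sigma_i$ are all equal. Summing over $h$ gives $v-k=-\sigma_i-N\pi_i$, so the $\pi_i$ are all equal too. Thus all columns take the same values $r,s$, which are integers because $k<(v-1)/2$.

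Write $P_0=sJ+uB$ with $B$ a $(0,1)$-matrix. All row and column sums of $B$ equal the number $\kappa$ given by $sN+u\kappa=-1$, and
$$u^2BB^T=vI+(Ns^2+2s-k)J.$$
This gives the design and (\ref{feasible}). If $\kappa=1$ or $\kappa=N-1$, then $P_0$ is a linear combination of $J$ and a permutation matrix, and the scheme is amorphic by the Bannai--Muzychuk criterion. Otherwise $\kappa-\lambda=\kappa(N-\kappa)/(N-1)>1$.
\end{proof}

We do not require $r>s$. Interchanging $r$ and $s$ replaces the design by its complement, and we call either one a {\it design of the scheme}. We also recall from \cite{BMW} that a cyclotomic scheme of class $N\geq3$ in characteristic $p$ is amorphic if and only if $-1$ is a power of $p$ modulo $N$.

\begin{thm}\label{orders}
Let the cyclotomic scheme $\cX$ of class $N$ over $\F_q$ be a counterexample, where $q=p^f$ and $f=\ord_N(p)$. Let $(N,\kappa,\lambda)$ be the parameters of a design of $\cX$. For a prime power $v$, the following are equivalent.
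\begin{enumerate}
\item Some pseudocyclic scheme on $v$ points, with all nontrivial relations strongly regular, has a design with parameters $(N,\kappa,\lambda)$.
\item $v=q^m$ for an odd integer $m\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{cycP}), the lifts of $\cX$ have the same designs as $\cX$. So (2) implies (1).

Assume (1). Let $u$ and $u_0$ be the integers of Lemma~\ref{design} for the given scheme and for $\cX$. From $q=u_0^2(\kappa-\lambda)$ we see that $|u_0|$ and $\kappa-\lambda$ are powers of $p$. Since $\kappa-\lambda>1$ and $v=u^2(\kappa-\lambda)$ is a prime power, $|u|$ is a power of $p$ as well. Write $u=\varepsilon p^eu_0$ with $\varepsilon=\pm1$ and $e\in\mathbb{Z}$. The congruences $u\kappa\equiv u_0\kappa\equiv-1\pmod N$ give $\varepsilon p^e\equiv1\pmod N$. As $\cX$ is not amorphic, $\varepsilon=1$. Hence $f\mid e$, and $v=p^{2e}q=q^{1+2e/f}$. The exponent is positive because $v>1$.
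\end{proof}

The scheme in (1) is not assumed to be a translation scheme. The condition $f=\ord_N(p)$ holds for all eleven pairs in Example~\ref{sporadic}. It also holds in Example~\ref{subfield}, since there $N>\sqrt q$.

\begin{cor}\label{small}
Let $N\leq26$ and let $v$ be a prime power. A pseudocyclic counterexample with $N$ classes on $v$ points exists if and only if $v=q^m$, where $m$ is odd and $(N,q)$ is one of
$$(7,2^3),\quad(11,3^5),\quad(13,3^3),\quad(15,2^4),\quad(19,5^9),\quad(21,2^6).$$
\end{cor}

\begin{proof}
By Lemma~\ref{design}, such a scheme has a design with $2\leq\kappa\leq N/2$. In this range the solutions of $\kappa(\kappa-1)=\lambda(N-1)$ with $N\leq26$ are
\begin{gather*}
(7,3,1),\ (11,5,2),\ (13,4,1),\ (15,7,3),\ (16,6,2),\\
(19,9,4),\ (21,5,1),\ (22,7,2),\ (23,11,5),\ (25,9,3).
\end{gather*}
The congruence in (\ref{feasible}) excludes $N=16$. For $N=22$ we would have $(\det B)^2=7^2\cdot5^{21}$, which is impossible. For $N=23$ and $N=25$, the number $v=6u^2$ is not a prime power. Each of the six remaining values of $N$ has only one parameter set, and occurs in Example~\ref{subfield} or~\ref{sporadic}. Now apply Theorem~\ref{orders}.
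\end{proof}

\subsection{Schemes with one exceptional relation}

Theorem~\ref{main} also gives primitive counterexamples that are not pseudocyclic.

\begin{example}\label{border}
Let $\ell>1$ and $q$ be powers of $p$, and let $t\geq2$ satisfy $\ell^t<q$. Choose a subgroup $U$ of $(\F_q,+)$ of order $\ell^t$, and identify it with $\F_\ell^t$. As connection sets take $\F_q\setminus U$ and the sets $L\setminus\{0\}$, where $L$ is a one-dimensional $\F_\ell$-subspace of $U$. Their number is
$$d=\frac{\ell^t-1}{\ell-1}+1.$$
A nontrivial character that is trivial on $U$ has sum $-\ell^t$ on $\F_q\setminus U$, and $\ell-1$ on every $L\setminus\{0\}$. Any other nontrivial character is trivial on exactly one $\F_\ell$-hyperplane $H$ of $U$. Its sum is $0$ on $\F_q\setminus U$, and is $\ell-1$ or $-1$ on $L\setminus\{0\}$ according as $L\subseteq H$ or not. All these $d$ types of characters occur. By Lemma~\ref{crit} we have a scheme whose nontrivial relations are strongly regular. The union of two sets $L\setminus\{0\}$ has the three nontrivial character sums $2\ell-2$, $\ell-2$ and $-2$, so the scheme is not amorphic.

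Its lifts are primitive counterexamples with $d$ classes on $q^m$ points, for all odd $m\geq3$. All relations but one have the eigenvalues (\ref{krs}).
\end{example}

Examples~\ref{subfield} and~\ref{border} together give infinitely many primitive counterexamples for each $d$ with $4\leq d\leq22$, except $d=12,17,20$. The case $\ell=t=2$, $q=8$, $m=3$ has four classes and only $512$ points, with valencies $73,73,73,292$.

For $t=2$ the eigenmatrices have the shape that appears in \cite{IM,vD2}. Our last theorem shows that, on abelian $p$-groups, Example~\ref{border} realizes every eigenmatrix of this shape. Here we count the initial scheme as the case $m=1$.

\begin{thm}\label{pencil}
Let $\ell\geq2$ be an integer, and consider a translation scheme with $\ell+2$ classes on an abelian $p$-group. Suppose that $R_1,\ldots,R_{\ell+1}$ have the same valency $k$, and that their columns in $P_0$ form the matrix
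$$\begin{pmatrix}sJ+(r-s)I\\ r\ \cdots\ r\end{pmatrix},\qquad r\neq s.$$
Then $\ell$ is a power of $p$, and the first eigenmatrix is that of Example~\ref{border} with $t=2$, for some power $q>\ell^2$ of $p$ and some odd $m\geq1$.
\end{thm}

\begin{proof}
Let $v$ be the order of the group and let $u=r-s$. Since $k<(v-1)/2$, both $r$ and $s$ are integers. The row sums of $P_0$ are $-1$, so the last column takes two values, which differ by $\ell u$.

Suppose that a column $i$ of $P_0$ takes the two values $\theta,\theta'$. Then $A_i$ is the sum of $(\theta-\theta')E$ and a linear combination of $I$ and $J$, where $E$ is the projection onto the span of a set of characters. The entries of $vE$ are algebraic integers. Comparing the entries of $A_i$ at an edge and at a non-edge shows that $v/(\theta-\theta')$ is an algebraic integer. For the last column this gives $\ell u\mid v$. Hence $\ell$ and $|u|$ are powers of $p$.

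We now use the orthogonality relations $\sum_{h=0}^{\ell+2}\mu_hP_{hi}P_{hj}=vk_i\delta_{ij}$. Applied to the difference of two of the columns $1,\ldots,\ell+1$, they give $(\mu_i+\mu_j)u^2=2vk$. As $\ell+1\geq3$, we get $\mu_i=vk/u^2$ for $1\leq i\leq\ell+1$. Put $z=\ell v/u$ and $q=z^2/v$. The traces of $A_1$ and $A_1^2$ give
$$k+(v-1)r-zk=0,\qquad k^2+(v-1)r^2-2zkr+\ell vk=vk.$$
Solving, we find
\begin{equation}\label{solve}
k=(\ell-1)\frac{v-1}{q-1},\qquad r=(\ell-1)\frac{z-1}{q-1}.
\end{equation}
The remaining multiplicity is
$$v-1-(\ell+1)\frac{vk}{u^2}=\frac{k(q-\ell^2)}{(\ell-1)\ell^2}.$$
Therefore $q>\ell^2$, and $q=p^f$ for a positive integer $f$.

Let $N=(q-1)/\gcd(q-1,\ell-1)$, so that $N>\sqrt q+1$. Since $r$ is an integer, $z\equiv1\pmod N$. Write $z=\varepsilon p^eq^{n+1}$ with $\varepsilon=\pm1$, $e,n\in\mathbb{Z}$ and $|e|\leq f/2$. Then $N$ divides $p^{|e|}-\varepsilon$, which lies between $0$ and $\sqrt q+1$. This forces $e=0$ and $\varepsilon=1$. Hence $z=q^{n+1}$, $v=q^{2n+1}$ with $n\geq0$, and $u=\ell q^n$. Now (\ref{solve}) becomes (\ref{krs}), and the last column of $P$ is determined by the row sums.
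\end{proof}

Van Dam \cite{vD2} proved that, after reordering, the first eigenmatrix of every $4$-class counterexample has the form in Theorem~\ref{pencil} with $\ell=2$. This gives a complete answer for translation schemes of prime power order with four classes.

\begin{cor}\label{four}
The first eigenmatrices of the $4$-class counterexamples that are translation schemes of prime power order are exactly those of Example~\ref{border} with $\ell=t=2$, $q=2^f$, $f\geq3$ and $m\geq1$ odd.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Ba} E. Bannai, Subschemes of some association schemes, {\it J. Algebra} {\bf 144} (1991), 167--188.

\bibitem{BMW} L. D. Baumert, W. H. Mills and R. L. Ward, Uniform cyclotomy, {\it J. Number Theory} {\bf 14} (1982), 67--82.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, {\it Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{vD1} E. R. van Dam, A characterization of association schemes from affine spaces, {\it Des. Codes Cryptogr.} {\bf 21} (2000), 83--86.

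\bibitem{vD2} E. R. van Dam, Strongly regular decompositions of the complete graph, {\it J. Algebraic Combin.} {\bf 17} (2003), 181--201.

\bibitem{FI} K. Fallon and J. W. Iverson, Conference signals: applications, existence, and constructions, arXiv:2610.09169.

\bibitem{FMX} T. Feng, K. Momihara and Q. Xiang, Constructions of strongly regular Cayley graphs and skew Hadamard difference sets from cyclotomic classes, {\it Combinatorica} {\bf 35} (2015), 413--434.

\bibitem{FWX} T. Feng, F. Wu and Q. Xiang, Pseudocyclic and non-amorphic fusion schemes of the cyclotomic association schemes, arXiv:1012.2181.

\bibitem{FX} T. Feng and Q. Xiang, Strongly regular graphs from unions of cyclotomic classes, arXiv:1010.4107.

\bibitem{FK} F. Fiedler and M. Klin, A strongly regular graph with the parameters $(512,73,438,12,10)$ and its dual graph, Preprint MATH-AL-7-1998, Technische Universit\"at Dresden, 1998.

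\bibitem{GXY} G. Ge, Q. Xiang and T. Yuan, Constructions of strongly regular Cayley graphs using index four Gauss sums, {\it J. Algebraic Combin.} {\bf 37} (2013), 313--329.

\bibitem{Gl} A. Glazyrin, New constructions of optimal arrangements of $2d$ lines in $\mathbb{C}^d$, arXiv:2608.16116.

\bibitem{Go} K. Goldberg, Hadamard matrices of order cube plus one, {\it Proc. Amer. Math. Soc.} {\bf 17} (1966), 744--746.

\bibitem{IM} T. Ikuta and A. Munemasa, Pseudocyclic association schemes and strongly regular graphs, {\it European J. Combin.} {\bf 31} (2010), 1513--1519; arXiv:0808.3676.

\bibitem{IP} A. A. Ivanov and C. E. Praeger, Problem session at ALCOM-91, {\it European J. Combin.} {\bf 15} (1994), 105--112.

\bibitem{LDHJP} S. Li, J. A. Davis, S. Huczynska, L. Johnson and J. Polhill, Strongly regular graphs with generalized Denniston and dual generalized Denniston parameters, arXiv:2501.18830.

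\bibitem{Mo1} K. Momihara, Strongly regular Cayley graphs, skew Hadamard difference sets, and rationality of relative Gauss sums, {\it European J. Combin.} {\bf 34} (2013), 706--723; arXiv:1202.6414.

\bibitem{Mo2} K. Momihara, A recursive construction for skew Hadamard difference sets, {\it Electron. J. Combin.} {\bf 27} (2020).

\bibitem{Mu} M. E. Muzychuk, {\it V-rings of permutation groups with invariant metric}, Ph.D. thesis, Kiev State University, 1987.

\bibitem{SW} B. Schmidt and C. White, All two-weight irreducible cyclic codes?, {\it Finite Fields Appl.} {\bf 8} (2002), 1--17.

\bibitem{Tu} R. J. Turyn, On $C$-matrices of arbitrary powers, {\it Canad. J. Math.} {\bf 23} (1971), 531--535.

\end{thebibliography}

\end{document}
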